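\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{conj}{Conjecture}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}

\title{On long runs of primitive elements in a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  \noindent
  We prove that a finite field $\F_q$ of characteristic $p\geq n\geq 3$ contains $n$ consecutive
  primitive elements as soon as $q\geq(\log p)^{4n}(\log n)^{Cn}$, where $C$ is an absolute
  constant, and we count such runs asymptotically throughout this range. For most fields a simply
  exponential threshold suffices: among prime powers of size about $K^n$ the proportion of
  exceptions is $O(\exp(-K^{1/5}))$. We also give lower and upper bounds for the order $q_0(n)$
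  of the largest exceptional field.
\end{abstract}

\section{Introduction}

Let $\F_q$ be the finite field with $q=p^k$ elements, where $p$ is prime. For $2\leq n\leq p$ write
$N_n$ for the number of $g\in\F_q$ such that $g,g+1,\ldots,g+n-1$ are all primitive.
Carlitz~\cite{Carlitz} proved that $N_n>0$ once $q$ is large in terms of~$n$. There is therefore a
largest $q$, denoted by $q_0(n)$, for which $p\geq n$ and $N_n=0$.

Three values are known: $q_0(2)=7$ is due to Cohen~\cite{Cohen1,Cohen2,Cohen3}, $q_0(3)=169$ to
Cohen, Oliveira e Silva and Trudgian~\cite{COT}, and $q_0(4)=2401$ to Jarso and
Trudgian~\cite{JT}. For general $n$ it was shown in~\cite[Thm.~2]{COT}, in improvement of a bound
of Tanti and Thangadurai~\cite{Tanti}, that $N_n>0$ whenever
\begin{equation}\label{old}
  q>\exp(2^{2.77n}), \qquad (n\geq 11).
\end{equation}
The recent bound of Bagger and Fernando~\cite{BF}, who ask in addition for one term to be normal,
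is also doubly exponential.\footnote{The preprint~\cite{Carella} asserts that runs of length
$O(\log p)$ exist modulo every large prime. Its Theorem~1.2 asserts the same inside every large
subset of $\F_p$, which fails for the set of squares. We do not treat these claims as established.}
Our main result replaces~(\ref{old}) by a condition that takes account of the characteristic. Put
$\theta(m)=\phi(m)/m$.

\begin{thm}\label{char}
  There is an absolute, effectively computable constant $C$ with the following property. If
  $3\leq n\leq p$ and
  \begin{equation}\label{new}
    q\geq(\log p)^{4n}(\log n)^{Cn},
  \end{equation}
  then $\F_q$ contains $n$ consecutive primitive elements. Moreover, uniformly in this range,
  \begin{equation}\label{asym}
    N_n=\bigl(1+O((\log q)^{-1/3})\bigr)\,\theta(q-1)^n q.
  \end{equation}
\end{thm}

If $\log p$ is at most a fixed power of $\log n$, the threshold~(\ref{new}) is $(\log n)^{O(n)}$.
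This is the shape that a random model predicts for $q_0(n)$; see Section~\ref{conj}. In terms of the
degree, Theorem~\ref{char} shows that, for a suitable absolute $C'$, every field of characteristic
at least $n$ and degree $k\geq C'n\log\log n/\log n$ has a run of length~$n$. In particular
$\F_{p^k}$ contains a whole coset $g+\F_p$ of primitive elements when
$k\geq C'p\log\log p/\log p$.

For most fields, prime fields included, one can go further.

\begin{thm}\label{most}
  Let $0<\alpha<1/4$, $n\geq3$ and $x\geq2$. The number of prime powers $q\in(x,2x]$ such that
  $\F_q$ has characteristic at least $n$, but does not contain $n$ consecutive primitive elements, is
  \[
    O\Bigl(\frac{x}{\log x}\exp\bigl(-x^{\alpha/n}\bigr)\Bigr),
  \]
  where the implied constant depends only on~$\alpha$.
\end{thm}

Thus the primes $p$ that have no run of $c\log p$ consecutive primitive roots have upper density
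$O(\exp(-e^{1/(5c)}))$ among all primes. For comparison, the longest run in a random subset of
$\F_p$ of fixed density has length of order $\log p$.

Finally, we bound $q_0(n)$ itself from both sides.

\begin{thm}\label{both}
  There is an absolute constant $C''$ such that, as $n\to\infty$,
  \[
    n^{(1-o(1))\sqrt n}\leq q_0(n)\leq\bigl(C''n^4\log^6n\bigr)^n .
  \]
  For $5\leq n\leq10$, every $q$ with $p\geq n$ and $N_n=0$ obeys the bounds in the last two columns
  of Table~$\ref{tab1}$.
\end{thm}

\begin{table}[ht]
  \caption{Upper bounds for fields without $n$ consecutive primitive elements}
  \label{tab1}
  \centering
  \begin{tabular}{r|rl|rl}
    \hline\hline
     & \multicolumn{2}{c|}{From \cite{COT}} & \multicolumn{2}{c}{Theorem~\ref{both}}\\
    $n$ & $\omega(q-1)$ & $q$ & $\omega(q-1)$ & $q$ \\
    \hline
     $5$ &  $37$ & $4.22\times10^{61}$\rule{0pt}{12pt} & $25$ & $4.2\times10^{37}$ \\
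     $6$ &  $59$ & $4.61\times10^{113}$  & $30$ & $1.4\times10^{47}$ \\
     $7$ & $100$ & $3.75\times10^{220}$  & $34$ & $2.5\times10^{56}$ \\
     $8$ & $171$ & $2.27\times10^{425}$  & $39$ & $2.5\times10^{66}$ \\
     $9$ & $301$ & $1.01\times10^{836}$  & $43$ & $1.4\times10^{76}$ \\
    $10$ & $533$ & $6.69\times10^{1638}$ & $48$ & $4.1\times10^{86}$ \\
    \hline
  \end{tabular}
\end{table}

Here $\omega(m)$ counts the distinct primes dividing~$m$. For $n=5$ the reduction to
$\omega(q-1)\leq25$ was reached in~\cite{JT} by a computer search; we need no search.

Sections~\ref{sums} and~\ref{sieve} combine Weil's bound with Selberg's sieve. The outcome is a
criterion governed not by $\omega(q-1)$, as in~\cite{COT}, but by the sum of $(\log\ell)/\ell$ over
the primes $\ell$ dividing $q-1$. We estimate this sum in terms of $p$ and $k$ in
Section~\ref{small}, and for typical $q$ in Section~\ref{typical}. Theorem~\ref{both} is proved in
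Section~\ref{worst}.

We do not determine the order of $\log q_0(n)$, nor do we settle the conjectures of~\cite{COT} for
$5\leq n\leq8$. In Section~\ref{conj} we conjecture the true order, and prove that the character sum
estimate used here cannot by itself yield it.

\section{Character sums}\label{sums}

From now on $3\leq n\leq p$, so that $q$ is odd. The letters $\ell$ and $r$ denote primes, and
$W(m)=2^{\omega(m)}$. Implied constants are absolute unless we say otherwise.

Let $G=(\F_q^*)^n$. A function $F\colon G\to\mathbb{C}$ has a unique expansion
$F=\sum_\chi\widehat F(\chi)\chi$ in the characters of~$G$. We write
\[
  \langle F\rangle=\frac1{|G|}\sum_{x\in G}F(x),\qquad
  \|F\|=\sum_\chi|\widehat F(\chi)|,\qquad
  \Sigma(F)=\sum_g F(g,g+1,\ldots,g+n-1),
\]
where $g$ runs over the $q-n$ elements of $\F_q$ for which no coordinate vanishes. Note that
$\|F_1F_2\|\leq\|F_1\|\,\|F_2\|$.

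We use Weil's theorem in the following form~\cite[Thm.~5.41]{LN}. If $\chi$ is a character of
$\F_q^*$ of order $d>1$, with $\chi(0)=0$, and the monic polynomial $f\in\F_q[X]$ is not a $d$-th
power and has $t$ distinct roots in its splitting field, then
\begin{equation}\label{weil}
  \Bigl|\sum_{g\in\F_q}\chi(f(g))\Bigr|\leq(t-1)\sqrt q .
\end{equation}

\begin{lem}\label{transfer}
  For every function $F$ on $G$ we have
  $|\Sigma(F)-q\langle F\rangle|\leq(n-1)\sqrt q\,\|F\|$.
\end{lem}
\begin{proof}
  By linearity we may assume that $F$ is a character. If it is principal, the left side is
  $n\leq(n-1)\sqrt q$. Otherwise $\langle F\rangle=0$ and
  $F(x)=\chi(x_1^{c_1}\cdots x_n^{c_n})$, where $\chi$ has order $q-1$ and the integers
  $c_j\in[1,q-1]$ are not all equal to $q-1$. As in~\cite[Lemma~2]{COT}, apply~(\ref{weil}) to
  $f=\prod_j(X+j-1)^{c_j}$.
\end{proof}

Consider a pair $i=(j,\ell)$ with $1\leq j\leq n$ and $\ell\mid q-1$, and write $\ell_i=\ell$. Let
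$u_i(x)$ be $1$ if $x_j$ is an $\ell$-th power and $0$ if not. All the coordinates of $x$ are
primitive exactly when all the $u_i(x)$ vanish. On taking discrete logarithms and using the Chinese
remainder theorem, we see that the $u_i$ are independent under the uniform distribution on $G$, with
$\langle u_i\rangle=1/\ell_i$. Put
\[
  h_i=\frac1{\ell_i-1},\qquad
  \psi_i(x)=\frac{1-\ell_iu_i(x)}{\ell_i-1}=-h_i\sum_{\chi\text{ of order }\ell_i}\chi(x_j).
\]
Then $\psi_i=h_i$ where $u_i=0$, and $\psi_i=-1$ where $u_i=1$. Also
$1-u_i=\theta(\ell_i)(1+\psi_i)$, and
\begin{equation}\label{local}
  \langle\psi_i\rangle=0,\qquad\langle\psi_i^2\rangle=h_i,\qquad
  \|\psi_i\|=\|u_i\|=1,\qquad\|1-u_i\|=2\theta(\ell_i).
\end{equation}
For a set $S$ of pairs let $\psi_S=\prod_{i\in S}\psi_i$ and $h_S=\prod_{i\in S}h_i$. By
independence the functions $\psi_S$ are mutually orthogonal, and $\langle\psi_S^2\rangle=h_S$.

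\section{Sieving inequalities}\label{sieve}

We use Selberg's $\Lambda^2$ and $\Lambda^2\Lambda^-$ sieves; see \cite{Selberg} and
\cite[Ch.~7]{FI}. The exponent $4$ in our results is Selberg's sifting limit of about twice the
dimension, doubled by the square root in~(\ref{weil}). Since we need estimates that are uniform in
$n$ and in the set of sieving primes, we give the argument in full.

Let $b$ be a divisor of $q-1$. Let $m$ be the product of the primes that divide $q-1$ but not $b$,
and let $s=\omega(m)$. Let $I$ be the set of the $ns$ pairs $(j,\ell)$ with $\ell\mid m$, and put
$U=\sum_{i\in I}u_i$.

Form a random subset $S$ of $I$ by including each $i$ independently with probability $1/\ell_i$. A
given $S$ then occurs with probability $\theta(m)^nh_S$. We write $\E$ for expectation with respect
to~$S$. Put $a_i=\log(\ell_i-1)$ and $v_i=\ell_i^{-1}(1-\ell_i^{-1})$, and define
\[
  Z(S)=\sum_{i\in S}a_i=-\log h_S,\qquad T=\E Z=n\sum_{\ell\mid m}\frac{\log(\ell-1)}{\ell}.
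\]
The quantity that will take the place of $W(m)$ is
\begin{equation}\label{Wstar}
  W^*(m)=\prod_{\ell\mid m}\frac{\ell}{\ell-1}\,(\ell-1)^{2/\ell},
  \qquad\text{so that}\qquad W^*(m)^n=\frac{e^{2T}}{\theta(m)^n}.
\end{equation}
The same product defines $W^*$ at every positive integer.

Given a non-negative function $y$ on the subsets of $I$, set
\[
  \Lambda=\theta(m)^n\sum_{S\subseteq I}y(S)\psi_S,\qquad
  \Delta_iy(S)=y(S\setminus\{i\})-y(S\cup\{i\}),\qquad
  D(y)=\sum_{i\in I}v_i\,\E\bigl[(\Delta_iy)^2\bigr].
\]

\begin{lem}\label{identities}
  We have $\Lambda(x)=\E y$ whenever $U(x)=0$. Moreover,
  \[
    \langle\Lambda^2\rangle=\theta(m)^n\,\E[y^2],\qquad
    \langle U\Lambda^2\rangle=\theta(m)^nD(y),\qquad
    \|\Lambda\|\leq\E[ye^Z].
  \]
\end{lem}
\begin{proof}
  If $U(x)=0$ then $\psi_S(x)=h_S$ for every $S$, which gives the first claim. The formula for
  $\langle\Lambda^2\rangle$ follows from orthogonality. Where $u_i=1$ we have $\psi_i=-1$, so there
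  $\Lambda$ agrees with $\theta(m)^n\sum_{S\not\ni i}\Delta_iy(S)\psi_S$, a function independent
  of~$u_i$. Since $\Delta_iy(S)$ does not depend on whether $i\in S$, it follows that
  \[
    \langle u_i\Lambda^2\rangle=\frac{\theta(m)^{2n}}{\ell_i}\sum_{S\not\ni i}h_S(\Delta_iy(S))^2
    =\theta(m)^nv_i\,\E\bigl[(\Delta_iy)^2\bigr].
  \]
  Now sum over~$i$. Lastly, (\ref{local}) gives $\|\Lambda\|\leq\theta(m)^n\sum_Sy(S)=\E[ye^Z]$.
\end{proof}

Our first choice of $y$ gives an explicit criterion. Unlike~\cite[Thm.~5]{COT}, it does not require
that $n\sum_{\ell\mid m}1/\ell<1$.

\begin{thm}\label{criterion}
  Suppose $3\leq n\leq p$, and let $b$, $m$, $s$ be as above. Then $N_n>0$ provided that
  \begin{equation}\label{crit}
    q>\bigl((n-1)(ns+1)\,W(b)^n\,W^*(m)^n\bigr)^2 .
  \end{equation}
\end{thm}
\begin{proof}
  Take $y=\max\{T+\frac12-Z,0\}$. Then $\E y>0$ and $0\leq\Delta_iy\leq a_i$. Conditioning on
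  $S\setminus\{i\}$ shows that $\E[(\ell_i^{-1}-1_{i\in S})\,y]=v_i\,\E[\Delta_iy]$. Hence
  \[
    D(y)\leq\sum_{i\in I}a_iv_i\,\E[\Delta_iy]=\E[(T-Z)y]=\E[y^2]-\tfrac12\E y ,
  \]
  and Lemma~\ref{identities} yields $\langle(1-U)\Lambda^2\rangle\geq\frac12\theta(m)^n\,\E y$.
  Next, $ye^Z=e^{T+1/2}ye^{-y}$ and $ye^{-2y}\leq1/(2e)$. By the Cauchy--Schwarz inequality,
  \[
    \|\Lambda\|^2\leq e^{2T+1}\,\E[y^2e^{-2y}]\leq\tfrac12e^{2T}\,\E y .
  \]

  Let $F_0$ be the product of $1-u_i$ over all pairs $i=(j,\ell)$ with $\ell\mid b$. It is
  independent of $(1-U)\Lambda^2$, and by~(\ref{local}) we have $\langle F_0\rangle=\theta(b)^n$ and
  $\|F_0\|\leq\theta(b)^nW(b)^n$. Apply Lemma~\ref{transfer} to $F=F_0(1-U)\Lambda^2$. As
  $\|1-U\|\leq ns+1$, we obtain
  \[
    \Sigma(F)\geq\tfrac12\theta(b)^n(\E y)
      \Bigl(\theta(m)^nq-(n-1)(ns+1)W(b)^ne^{2T}\sqrt q\Bigr).
  \]
  This is positive by (\ref{Wstar}) and~(\ref{crit}). Since $F(x)>0$ only when every coordinate of
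  $x$ is primitive, we conclude that $N_n>0$.
\end{proof}

A second choice of $y$ counts the runs.

\begin{thm}\label{count}
  Suppose that $3\leq n\leq p$, that $q$ exceeds a suitable absolute constant, and that
  \begin{equation}\label{crit2}
    W^*(q-1)^n\exp\bigl(5(\log q)^{3/4}\bigr)\leq\sqrt q .
  \end{equation}
  Then $(\ref{asym})$ holds and $N_n>0$.
\end{thm}
\begin{proof}
  Take $b=1$ and $\lambda=(\log q)^{3/4}$. We have $s\ll\log q$, and $n\leq\log q$ because
  $W^*(q-1)\geq2$. The variance of $Z$ is
  \[
    V=\sum_{i\in I}v_ia_i^2\leq n\sum_{\ell\mid q-1}\frac{\log^2\ell}{\ell}\ll n(\log\log q)^2;
  \]
  here we use Mertens' theorem for $\ell\leq\log q$, and the inequality
  $(\log\ell)/\ell\leq\log\log q/\log q$ for larger~$\ell$. Thus $\eta=V/\lambda^2$ is
  $O((\log q)^{-1/3})$.

  Let $y=1$ when $Z\leq T+\lambda$, let $y=0$ when $Z\geq T+2\lambda$, and let $y$ be linear in $Z$
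  in between. Chebyshev's inequality gives $1-\eta\leq\E[y^2]\leq\E y\leq1$. Since
  $|\Delta_iy|\leq a_i/\lambda$ we have $D(y)\leq\eta$. Also $\|\Lambda\|\leq e^{T+2\lambda}$. By the
  first claim of Lemma~\ref{identities},
  \[
    \Sigma\bigl((1-U)\Lambda^2\bigr)\leq(\E y)^2N_n\leq\Sigma(\Lambda^2).
  \]
  Lemmas~\ref{transfer} and~\ref{identities} therefore give
  \[
    1-2\eta-R\leq\frac{(\E y)^2N_n}{\theta(q-1)^nq}\leq1+R,\qquad
    R=\frac{(n-1)(ns+1)W^*(q-1)^ne^{4\lambda}}{\sqrt q}.
  \]
  By~(\ref{crit2}) we have $R\ll(\log q)^3e^{-\lambda}$, and the theorem follows.
\end{proof}

\section{\boldmath The prime divisors of $p^k-1$; proof of Theorem~\ref{char}}\label{small}

Put $H(m)=\sum_{\ell\mid m}(\log\ell)/\ell$. Besides the estimates of Chebyshev and Mertens we use
the inequality
\begin{equation}\label{RS}
  \sum_{\ell\leq z}\frac{\log\ell}{\ell}\leq\log z,\qquad(z\geq1),
\end{equation}
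from~\cite[(3.24)]{RS}, and the Brun--Titchmarsh inequality~\cite{MV}
\begin{equation}\label{BT}
  \#\{\ell\leq x:\ \ell\equiv1\!\!\pmod f\}\leq\frac{2x}{\phi(f)\log(x/f)},\qquad(x>f\geq1).
\end{equation}

\begin{lem}\label{general}
  For every $m\geq1$ we have $W^*(m)\ll(1+H(m))\,e^{2H(m)}$. Moreover
  $H(q-1)\leq\log\log q+1$, whence $W^*(q-1)\ll(\log q)^2\log\log q$.
\end{lem}
\begin{proof}
  Write $H=H(m)$. Clearly $W^*(m)\leq e^{2H}/\theta(m)$. By Mertens' theorem the primes
  $\ell\leq e^{1+H}$ contribute a factor $O(1+H)$ to $1/\theta(m)$. The remaining prime divisors of
  $m$ have $\sum1/\ell\leq H/(1+H)$, and so contribute a bounded factor. To bound $H(q-1)$,
  use~(\ref{RS}) for $\ell\leq\log q$; the larger primes contribute at most
  $(\log q)^{-1}\sum_{\ell\mid q-1}\log\ell\leq1$.
\end{proof}

This bound for $H(q-1)$ equals $\log\log p+\log k+1$. The key to Theorem~\ref{char} is that
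$\log k$ can be replaced by $O(\log\log k)$. The idea of sorting the primes $\ell$ by the order of
$p$ modulo $\ell$ comes from work of Erd\H{o}s~\cite{Erdos} on the divisors of $2^k-1$, and of
Murty, Rosen and Silverman~\cite{MRS} on Romanoff's theorem.

\begin{lem}\label{order}
  Uniformly for $p\geq3$ and $k\geq1$,
  \[
    H(p^k-1)\leq\log\log p+O\bigl(\log\log(k+2)\bigr).
  \]
\end{lem}
\begin{proof}
  Put $L=\log p>1$ and $z=\max\{\log k,e^4\}$, so that $\log z\ll\log\log(k+2)$. By~(\ref{RS}) the
  primes $\ell\leq Lz^4$ contribute at most $\log L+4\log z$. For a prime $\ell>Lz^4$ dividing
  $p^k-1$, let $d$ be the order of $p$ modulo~$\ell$. Then $d$ divides both $k$ and $\ell-1$. We show
  that each of the following three classes contributes $O(\log z)$.

  \smallskip
  \emph{(i) Primes with $d\leq(\ell/L)^{1/4}$.} The primes with a given value of $d$ divide $p^d-1$,
  so their logarithms sum to at most $dL$. Those in this class are at least $Ld^4$. The contribution
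  is therefore at most $\sum_{d\geq1}d^{-3}$.

  \smallskip
  \emph{(ii) Primes for which $d$ has a prime factor $r>\ell^{1/4}$.} Here $r\mid k$, $r>z$, and
  $\ell=1+tr$ with $1\leq t<r^3$. The contribution is at most
  \[
    \sum_{r\mid k,\ r>z}\ \sum_{t<r^3}\frac{4\log r}{tr}
    \ll\sum_{r\mid k,\ r>z}\frac{\log^2r}{r}\leq\frac{\log z}{z}\log k\leq\log z .
  \]

  \emph{(iii) The remaining primes.} Multiply together the prime factors of $d$, with multiplicity
  and one at a time, until the product first exceeds $(\ell/L)^{1/4}$. This gives a divisor $d'$ of
  $d$ with $(\ell/L)^{1/4}<d'\leq\ell^{1/2}$. Put $\sigma=1/\log z\leq1/4$, and let $J$ be the
  positive multiplicative function with $J(r^a)=r^{a\sigma}(1-r^{-\sigma})$ for $a\geq1$. Then
  \[
    1\leq\Bigl(\frac L\ell\Bigr)^{\sigma/4}(d')^\sigma
     =\Bigl(\frac L\ell\Bigr)^{\sigma/4}\sum_{f\mid d'}J(f).
  \]
  Each $f$ here divides $k$ and $\ell-1$, and has $f^2\leq\ell$. So the class contributes at most
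  \begin{equation}\label{third}
    \sum_{f\mid k}J(f)\sum_{\substack{\ell\equiv1\ (\mathrm{mod}\ f)\\ \ell\geq\max\{f^2,L\}}}
      \frac{\log\ell}{\ell}\Bigl(\frac L\ell\Bigr)^{\sigma/4}.
  \end{equation}
  If $X\geq f^2$ then, by~(\ref{BT}), the sum of $(\log\ell)/\ell$ over the primes
  $\ell\equiv1\pmod f$ in $[X,2X)$ is at most $8/\phi(f)$. Taking $X=2^t\max\{f^2,L\}$ for
  $t=0,1,\ldots$, we find that the inner sum in~(\ref{third}) is at most
  \[
    \frac8{\phi(f)}\sum_{t\geq0}2^{-t\sigma/4}\ll\frac{\log z}{\phi(f)} .
  \]
  It remains to show that $\sum_{f\mid k}J(f)/\phi(f)\ll1$. Since $1-r^{-\sigma}\leq\sigma\log r$ and
  $\sigma\leq1/4$,
  \[
    \sum_{f\mid k}\frac{J(f)}{\phi(f)}
    \leq\prod_{r\mid k}\Bigl(1+\sum_{a\geq1}\frac{J(r^a)}{\phi(r^a)}\Bigr)
    \leq\exp\Bigl(O\Bigl(\sigma\sum_{r\mid k}r^{\sigma-1}\log r\Bigr)\Bigr).
  \]
  Now $r^\sigma\leq e$ for $r\leq z$, and $r^{\sigma-1}\leq e/z$ for $r>z$. By~(\ref{RS}) the last
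  sum is at most $e\log z+(e/z)\log k\ll1/\sigma$, as required.
\end{proof}

We can now prove Theorem~\ref{char}. Since $\log n\geq\log3>1$, we may ensure that $q$ exceeds any
given absolute constant by taking $C$ large. It therefore suffices to verify~(\ref{crit2}).

Suppose first that $n\leq(\log q)^{3/4}$. By Lemma~\ref{general} the left side of~(\ref{crit2}) is
at most $\exp(O((\log q)^{3/4}\log\log q))$, so (\ref{crit2}) holds for large~$q$.

Suppose next that $n>(\log q)^{3/4}$. As $k\leq\log q$, Lemmas~\ref{general} and~\ref{order} provide
an absolute constant $A$ such that
\[
  W^*(q-1)\leq(\log p)^2(\log\log q)^A\leq(\log p)^2\bigl(\tfrac43\log n\bigr)^A .
\]
Choose $C$ so large that $e^5(\frac43\log n)^A\leq(\log n)^{C/2}$ for all $n\geq3$. The left side
of~(\ref{crit2}) is then at most $(\log p)^{2n}(\log n)^{Cn/2}$, which by~(\ref{new}) is at most
$\sqrt q$. All constants used are effective, and Theorem~\ref{char} is proved.

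\section{Typical fields; proof of Theorem~\ref{most}}\label{typical}

The next lemma shows that the distribution of $H(q-1)$ has a doubly exponential tail.

\begin{lem}\label{tail}
  Let $x\geq2$ and $z\geq3$. The number of prime powers $q\leq2x$ with $H(q-1)>\log z+4$ is
  $O(xe^{-z}/\log x)$.
\end{lem}
\begin{proof}
  For every $d\geq1$ the number of prime powers $q\leq2x$ with $d\mid q-1$ is
  $O(x/(d^{3/4}\log x))$. When $d\geq(\log x)^4$, or $x$ is bounded, this follows from the trivial
  bound $2x/d$. Otherwise it follows from~(\ref{BT}), as there are only $O(\sqrt x)$ proper prime
  powers up to~$2x$.

  Let $w$ be the multiplicative function supported on square-free products of primes $\ell>z$, with
  $w(\ell)=\ell^{z/(2\ell)}-1$. For such $\ell$ we have $\ell^{z/(2\ell)}\leq z^{1/2}$. The inequality
  $e^t-1\leq te^t$ then gives $w(\ell)\leq z^{3/2}(\log\ell)/\ell$, and Chebyshev's estimate gives
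  $\sum_{\ell>z}w(\ell)\ell^{-3/4}\ll z^{3/4}$. Summing over prime powers $q$, we get
  \[
    \sum_{q\leq2x}\ \prod_{\ell\mid q-1,\ \ell>z}\ell^{z/(2\ell)}
    =\sum_{q\leq2x}\sum_{d\mid q-1}w(d)
    \ll\frac{x}{\log x}\sum_{d\geq1}\frac{w(d)}{d^{3/4}}
    \leq\frac{x}{\log x}\exp\bigl(O(z^{3/4})\bigr).
  \]
  If $H(q-1)>\log z+4$ then, by~(\ref{RS}), the product on the left exceeds $e^{2z}$. The lemma
  follows.
\end{proof}

To prove Theorem~\ref{most} put $z=x^{\alpha/n}$, and fix $\beta$ with $2\alpha<\beta<1/2$. There are
$O(x/\log x)$ prime powers up to $2x$, so we may assume that $z$, and hence $x$, is large in terms
of~$\alpha$. In particular $n\leq\log x$.

Let $q\in(x,2x]$ satisfy $p\geq n$ and $H(q-1)\leq\log z+4$. Lemma~\ref{general} gives
$W^*(q-1)\ll z^2\log z$, so $W^*(q-1)\leq z^{\beta/\alpha}$. Therefore
\[
  (n-1)\bigl(n\,\omega(q-1)+1\bigr)W^*(q-1)^n\ll x^\beta(\log x)^3 .
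\]
For large $x$ the left side is less than $\sqrt q$, and Theorem~\ref{criterion} with $b=1$ shows
that $N_n>0$. Every exceptional $q$ is thus counted by Lemma~\ref{tail}, which proves
Theorem~\ref{most}.

\section{\boldmath Bounds on $q_0(n)$; proof of Theorem~\ref{both}}\label{worst}

The lower bound comes from a familiar application of~(\ref{weil}) to norms; compare~\cite{Wan}. Let
$p$ be the least prime with $p\geq n$, so that $p<2n$, and put $k=\lceil(2n-p)/\sqrt p\,\rceil$.
Suppose that $g,\ldots,g+n-1$ are primitive in $\F_{p^k}$. Then
$f(X)=\prod_{t=0}^{k-1}(X+g^{p^t})$ is irreducible over~$\F_p$. For $0\leq j<n$ the value $f(j)$ is
the norm of a primitive element, and so is a quadratic non-residue. Hence, by~(\ref{weil}),
\[
  n-(p-n)\leq\Bigl|\sum_{j\in\F_p}\Bigl(\frac{f(j)}{p}\Bigr)\Bigr|\leq(k-1)\sqrt p ,
\]
contrary to the choice of~$k$. Thus $q_0(n)\geq p^k$. By the prime number theorem $p\sim n$, so
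$k\sim\sqrt n$, and the lower bound follows.

For the upper bound suppose that $N_n=0$. Theorem~\ref{criterion} with $b=1$ gives
\begin{equation}\label{fail}
  \sqrt q\leq n^2\bigl(\omega(q-1)+1\bigr)W^*(q-1)^n .
\end{equation}
By Lemma~\ref{general} this implies $\log q\ll n\log\log q$, and so $\log q\ll n\log n$. The same
lemma now gives $W^*(q-1)\ll n^2\log^3n$, while $n^2(\omega(q-1)+1)\leq e^{O(n)}$. Inserting these
in~(\ref{fail}) proves the upper bound.

We turn to Table~\ref{tab1}. Let $p_t$ be the $t$-th prime, and for $w\geq3$ put
\[
  P_w=p_1\cdots p_w,\qquad A_w=8\prod_{t=4}^wW^*(p_t),\qquad
  B_n(w)=\bigl((n-1)(n(w-3)+1)A_w^n\bigr)^2 .
\]
Note that $B_n(w)$ increases with $w$, and that $W^*(\ell)$ decreases for $\ell\geq7$. Suppose that
$N_n=0$. If $\omega(q-1)<3$, then Theorem~\ref{criterion} with $b=q-1$ gives $q\leq B_n(3)$. If
$\omega(q-1)=w\geq3$, we take $b$ to be the product of the three least prime factors of $q-1$, and
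obtain
\begin{equation}\label{window}
  P_w<q\leq B_n(w).
\end{equation}
For $w\geq25$ and $n\leq10$ we have
\[
  \frac{B_n(w+1)}{B_n(w)}\leq\Bigl(\frac{23}{22}\Bigr)^2W^*(101)^{20}<9<\frac{P_{w+1}}{P_w}.
\]
So if $w\geq25$ and $B_n(w+1)<P_{w+1}$, then (\ref{window}) is impossible for every larger value
of~$w$. In that case $\omega(q-1)\leq w$ and $q\leq B_n(w)$. Table~\ref{tab2} exhibits such a $w$ for
each $n$; its last column is rounded down and the other logarithms are rounded up. This completes
the proof of Theorem~\ref{both}.

\begin{table}[ht]
  \caption{Values used in the construction of Table~\ref{tab1}}
  \label{tab2}
  \centering
  \begin{tabular}{rrcccc}
    \hline\hline
    $n$ & $w$ & $\log_{10}A_w$ & $\log_{10}B_n(w)$ & $\log_{10}B_n(w+1)$ & $\log_{10}P_{w+1}$\\
    \hline
     $5$ & $25$ & $3.2317$ & $37.62$ & $38.09$ & $38.36$\\
     $6$ & $30$ & $3.4422$ & $47.13$ & $47.60$ & $48.60$\\
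     $7$ & $34$ & $3.5826$ & $56.39$ & $56.87$ & $57.17$\\
     $8$ & $39$ & $3.7361$ & $66.39$ & $66.87$ & $68.22$\\
     $9$ & $43$ & $3.8455$ & $76.14$ & $76.63$ & $77.29$\\
    $10$ & $48$ & $3.9692$ & $86.61$ & $87.08$ & $88.92$\\
    \hline
  \end{tabular}
\end{table}

\section{A conjecture and the limit of the method}\label{conj}

If primitive elements were placed at random, runs of length $n$ would appear once
$\theta(q-1)^nq$ became large. The maximal order of $1/\theta(q-1)$ is a constant times
$\log\log q$. This heuristic suggests

\begin{conj}\label{C1}
  As $n\to\infty$ we have $q_0(n)=(\log n)^{(1+o(1))n}$.
\end{conj}

Theorems~\ref{char} and~\ref{most} reach a threshold $(\log n)^{O(n)}$ in small characteristic and for
almost all~$q$. They do not reach it when $p$ is large and $q-1$ has very many small prime factors.
For such fields Lemma~\ref{transfer} is not enough, whatever sieve is used. The following example,
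modelled on Selberg's parity examples~\cite{Selberg}, makes this precise. Put
\[
  M=\prod_{\ell\leq n}\ell=e^{O(n)},\qquad
  Q=\prod_{\ell\leq n}(\ell-1)^{\lfloor n/\ell\rfloor}=n^ne^{O(n)} .
\]

\begin{thm}\label{limit}
  Suppose that $3\leq n\leq p$, $M\mid q-1$ and $q\leq Q^2$. There is a function $\nu\geq0$ on $G$
  that vanishes at every $n$-tuple of primitive elements and satisfies
  \[
    \bigl|q\langle\nu F\rangle-q\langle F\rangle\bigr|\leq\sqrt q\,\|F\|
  \]
  for every function $F$ on~$G$.
\end{thm}
\begin{proof}
  For each $\ell\leq n$ choose $\lfloor n/\ell\rfloor$ disjoint blocks, each made up of $\ell$ of the
  pairs $(j,\ell)$. For such a block $B$ put $\rho=(1-1/\ell)^\ell<1/2$ and
  \[
    \xi_B=\frac{\prod_{i\in B}(1-u_i)-\rho}{1-\rho}
         =\frac{\rho}{1-\rho}\sum_{\emptyset\neq S\subseteq B}\psi_S .
  \]
  Then $|\xi_B|\leq1$, and $\xi_B=1$ at every tuple of primitive elements. So
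  $\nu=1-\prod_B\xi_B$ is non-negative and vanishes at these tuples.

  The product $\prod_B\xi_B$ is a linear combination, with coefficients in $[0,1]$, of functions
  $\psi_S$ for which $S$ meets every block. For these $S$ we have $h_S\leq1/Q$. Distinct $\psi_S$
  involve disjoint sets of characters, and each character in $\psi_S$ has coefficient $\pm h_S$.
  Hence $|\langle(\nu-1)\chi\rangle|\leq1/Q\leq q^{-1/2}$ for every character $\chi$ of~$G$. Now
  expand $F$ in characters.
\end{proof}

Linnik's theorem~\cite[Ch.~18]{IK} provides an absolute constant $L_0$ such that, for
$x\geq M^{L_0}$, there are $\gg x/(M^2\log x)$ primes $q\leq x$ with $M\mid q-1$. Taking $x=Q^2$, we
see that for large $n$ the hypotheses of Theorem~\ref{limit} hold for some prime
$q=n^{2n}e^{O(n)}$. An argument whose only information about consecutive elements is
Lemma~\ref{transfer} therefore cannot bound $q_0(n)$ by $n^{cn}$ with $c<2$. For the same reason it
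cannot replace $(\log p)^{4n}$ in~(\ref{new}) by $(\log p)^{cn}$ with $c<2$.

\begin{thebibliography}{99}

\bibitem{BF}
G.~K. Bagger and M.~Fernando, \emph{Primitive normal progressions in finite fields}, preprint
(2026), arXiv:2610.07538.

\bibitem{Carella}
N.~A. Carella, \emph{Configurations of consecutive primitive roots}, preprint (2019),
arXiv:1910.02308.

\bibitem{Carlitz}
L.~Carlitz, \emph{Sets of primitive roots}, Compositio Math. \textbf{13} (1956), 65--70.

\bibitem{Cohen1}
S.~D. Cohen, \emph{Consecutive primitive roots in a finite field}, Proc. Amer. Math. Soc.
\textbf{93} (1985), 189--197.

\bibitem{Cohen2}
S.~D. Cohen, \emph{Consecutive primitive roots in a finite field. II}, Proc. Amer. Math. Soc.
\textbf{94} (1985), 605--611.

\bibitem{Cohen3}
S.~D. Cohen, \emph{Pairs of primitive roots}, Mathematika \textbf{32} (1985), 276--285.

\bibitem{COT}
S.~D. Cohen, T.~Oliveira e Silva, and T.~Trudgian, \emph{On consecutive primitive elements in a
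finite field}, Bull. Lond. Math. Soc. \textbf{47} (2015), 418--426; arXiv:1410.6210.

\bibitem{Erdos}
P.~Erd\H{o}s, \emph{On the sum $\sum_{d\mid2^n-1}d^{-1}$}, Israel J. Math. \textbf{9} (1971),
43--48.

\bibitem{FI}
J.~Friedlander and H.~Iwaniec, \emph{Opera de cribro}, Amer. Math. Soc. Colloq. Publ., vol.~57,
Providence, RI, 2010.

\bibitem{IK}
H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ.,
vol.~53, Providence, RI, 2004.

\bibitem{JT}
T.~Jarso and T.~Trudgian, \emph{Four consecutive primitive elements in a finite field}, Math.
Comp. \textbf{91} (2022); arXiv:2109.11691.

\bibitem{LN}
R.~Lidl and H.~Niederreiter, \emph{Finite fields}, 2nd ed., Cambridge University Press, Cambridge,
1997.

\bibitem{MV}
H.~L. Montgomery and R.~C. Vaughan, \emph{The large sieve}, Mathematika \textbf{20} (1973),
119--134.

\bibitem{MRS}
M.~R. Murty, M.~Rosen, and J.~H. Silverman, \emph{Variations on a theme of Romanoff}, Internat. J.
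Math. \textbf{7} (1996), 373--391.

\bibitem{RS}
J.~B. Rosser and L.~Schoenfeld, \emph{Approximate formulas for some functions of prime numbers},
Illinois J. Math. \textbf{6} (1962), 64--94.

\bibitem{Selberg}
A.~Selberg, \emph{Lectures on sieves}, Collected papers, vol.~II, Springer, Berlin, 1991, 65--247.

\bibitem{Tanti}
J.~Tanti and R.~Thangadurai, \emph{Distribution of residues and primitive roots}, Proc. Indian
Acad. Sci. (Math. Sci.) \textbf{123} (2013), 203--211.

\bibitem{Wan}
D.~Wan, \emph{Generators and irreducible polynomials over finite fields}, Math. Comp. \textbf{66}
(1997), 1195--1212.

\end{thebibliography}

\end{document}
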